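\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\SD}{\mathrm{SD}}
\newcommand{\fR}{f_{\mathrm{RSD}}}
\newcommand{\br}[2]{[\,#1\mid #2\,]}

\title{A Short Proof of the Domain of RSD Characterization by\\
Efficiency, Symmetry, and Strategy-Proofness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Random Serial Dictatorship (RSD) assigns $m$ indivisible objects to $n$ agents by letting the agents pick in a uniformly random order. It satisfies Ex-Post Efficiency, Equal Treatment of Equals, and Strategy-Proofness.

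Ben Zaquen and Holzman \cite{BZH} showed that these axioms determine the assignment probabilities exactly when $n\le3$ or $n=m=4$. For $n=m=4$ their proof goes through a long list of preference profiles, and for $n,m\ge5$ it relies on a theorem of Basteck and Ehlers \cite{BE}.

We give a short, self-contained proof of the whole classification. One lemma settles all markets with $n\le3$, and six short claims then settle $n=m=4$. In every other market, we obtain a different mechanism by replacing two of the $n!$ orders used by RSD and symmetrizing.
\end{abstract}

\section{Introduction}

When indivisible objects such as dormitory rooms or school seats are handed out without payments, a lottery is the usual way to treat the claimants alike. Each agent ranks the objects, and a mechanism turns the rankings into a probability for every agent to get every object. We call the objects \emph{houses}, and assume that any house is better than none.

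The best-known such mechanism is Random Serial Dictatorship (RSD), in which the agents line up in a uniformly random order and each takes the best house still available. RSD randomizes only over efficient assignments, gives the same lottery to agents with the same ranking, and never rewards a false report. These are ex-post efficiency, equal treatment of equals, and strategy-proofness, or \emph{the axioms} for short.

Bogomolnaia and Moulin \cite{BM} proved that with three agents and three houses the axioms force the assignment probabilities of RSD. Whether this persists in larger markets was open for many years. Brandt, Greger, and Romen \cite{BGR} recast a strong form of the question as one about the rank of a linear system. Characterizations of RSD by other axioms were obtained by Pycia and Troyan \cite{PT}, Basteck \cite{Ba}, and Miyashita, Nakamura, and Okamoto \cite{MNO}. The original question was answered negatively for $n,m\ge5$ by Basteck and Ehlers \cite{BE}, building on an idea of Erdil \cite{Er}. Ben Zaquen and Holzman \cite{BZH} then classified all market sizes.

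\begin{thm}[Ben Zaquen and Holzman]\label{thm:main}
Let there be $n\ge2$ agents and $m\ge2$ houses. Every mechanism satisfying the axioms has the assignment probabilities of RSD if and only if $n\le3$ or $n=m=4$.
\end{thm}

The hard case is $n=m=4$. It was first verified by computer, by Sandomirskiy and others (see the account in \cite{BZH}). The only proof by hand that we know of is that of \cite{BZH}, an induction on the number of disagreements between agents which leaves a long appendix of profiles to be treated one by one.

This paper gives a simpler proof of Theorem~\ref{thm:main} that assumes no earlier result. We keep two refinements present in \cite{BZH}. Uniqueness needs only support efficiency and the full assignment property in place of ex-post efficiency, and only upper and lower invariance in place of strategy-proofness. The alternative mechanisms are anonymous. We do not treat the further results of \cite{BZH}, namely the parameterization for $m=2$ and the results on additional axioms. Table~\ref{tab} shows where each market is handled.

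\begin{table}[ht]
\centering
\begin{tabular}{c|ccc}
 & $n\le3$ & $n=4$ & $n\ge5$\\ \hline
$m=2$ & yes (\S\ref{sec:three}) & no (\S\ref{sec:two}) & no (\S\ref{sec:two})\\
$m=3$ & yes (\S\ref{sec:three}) & no (\S\ref{sec:more}) & no (\S\ref{sec:more})\\
$m=4$ & yes (\S\ref{sec:three}) & yes (\S\ref{sec:four}) & no (\S\ref{sec:more})\\
$m\ge5$ & yes (\S\ref{sec:three}) & no (\S\ref{sec:more}) & no (\S\ref{sec:more})
\end{tabular}
\caption{Is RSD the only mechanism satisfying the axioms?}\label{tab}
\end{table}

For uniqueness, we change the unknowns. We study the probability that an agent gets a house from a set $S$ when he ranks $S$ on top, which depends only on $S$ and on the other agents' rankings. Efficiency reduces the problem to sets $S$ that the other agents could take before his turn. Such sets are few, and they are largely determined by those agents' first and second choices, so whole families of profiles can be treated at once. The linear point of view is that of \cite{BGR}, and our copying lemma uses the induction behind the Equal Treatment for All proposition of \cite{BZH}.

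For non-uniqueness, we perturb RSD and symmetrize, as in \cite{BE,BZH}. For $m\ge5$ we use the exchange of four assignments in \cite[Section~5.2]{BZH}, which is adapted from \cite{BE}. We observe that the same exchange also works for $m=3$ and $m=4$, and that strategy-proofness can be checked without examining any misreport. This also replaces a construction in \cite{BZH} that is not strategy-proof as stated; see the remark at the end.

Section~\ref{sec:prelim} sets up the model and proves four lemmas. Section~\ref{sec:unique} proves the ``if'' part of Theorem~\ref{thm:main}, and Section~\ref{sec:other} the ``only if'' part.

\section{Preliminaries}\label{sec:prelim}

\subsection{The model}

The agents are $1,\dots,n$, and $H$ is a set of $m$ houses. A \emph{ranking} is a strict order on $H$, written as a word from best to worst. Thus $ab\ldots$ stands for a ranking with \emph{top} $a$ and \emph{second} $b$. An \emph{initial segment} of a ranking is the set of its $k$ best houses, for some $0\le k\le m$. A \emph{profile} $P$ lists a ranking $P_i$ for each agent $i$, and $P_{-i}$ omits that of agent $i$.

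An \emph{assignment} gives each agent a house or nothing ($\varnothing$), with no house given twice. It is \emph{efficient} if no other assignment makes some agent better off and none worse off. A \emph{mechanism} $f$ specifies, for each profile $P$, the probability $f(P)_{h,i}$ that agent $i$ gets house $h$. Mechanisms with the same probabilities are regarded as equal.

For an order $\sigma$ of the agents, the \emph{serial dictatorship} $\SD_\sigma$ lets each agent in turn take his best remaining house, if any remains. The mechanism $\fR$ is the average of the $n!$ serial dictatorships.

\begin{defn}[The axioms]
A mechanism $f$ satisfies
\begin{itemize}
\item \emph{Ex-Post Efficiency (ExPE)} if each $f(P)$ is induced by a lottery over assignments that are efficient at $P$;
\item \emph{Equal Treatment of Equals (ETE)} if agents with the same ranking get the same lottery;
\item \emph{Strategy-Proofness (SP)} if no agent can, by changing his report, raise his probability of getting a house in some initial segment of his true ranking.
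\end{itemize}
\end{defn}

A mechanism is \emph{anonymous} if renaming the agents renames their lotteries accordingly; this implies ETE. In a serial dictatorship, an agent's report does not affect the set of houses he chooses from. Hence every fixed average of serial dictatorships satisfies SP. The mechanism $\fR$ is anonymous and, by the next lemma, satisfies ExPE, so it satisfies all the axioms.

\subsection{What efficiency implies}

The following fact is standard \cite{AS,BM}.

\begin{lem}\label{lem:eff}
The efficient assignments at $P$ are the outcomes $\SD_\sigma(P)$.
\end{lem}

\begin{proof}
In any assignment other than $\SD_\sigma(P)$, the first agent in $\sigma$ whose object differs is worse off. So $\SD_\sigma(P)$ is efficient. Conversely, in an efficient assignment every house that an agent prefers to his own object is held by someone, and the envy relation has no cycle. Order the agents so that each follows all those he envies. Serial dictatorship in this order returns the assignment.
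\end{proof}

Thus ExPE implies two weaker conditions at every profile, called \emph{support efficiency} \cite{BGR} and the \emph{full assignment property} \cite{BZH}.
\begin{itemize}
\item[(E1)] If no serial dictatorship gives $h$ to $i$, then $i$ gets $h$ with probability $0$.
\item[(E2)] An agent or house that is matched by every serial dictatorship is matched with probability~$1$.
\end{itemize}

\subsection{Strategy-proofness and initial segments}

If $S$ is an initial segment of two rankings, SP can be applied with either one as the true ranking. This gives the following familiar condition (cf.\ \cite{Gi,MS}).
\begin{itemize}
\item[(I)] For fixed $P_{-i}$, the probability that $i$ gets a house in $S$ is the same for all reports having $S$ as an initial segment.
\end{itemize}
Condition (I) also follows from \emph{upper and lower invariance}, which say that swapping two adjacent houses in one's ranking changes one's probabilities for those two houses only, and not their sum. Indeed, any two such reports are connected by adjacent swaps inside $S$ and inside $H\setminus S$.

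\medskip
Until the end of Section~\ref{sec:unique}, $f$ is a mechanism satisfying (E1), (E2), (I), and ETE, and $D=f-\fR$. We do not assume $f$ to be anonymous. The hypotheses, however, are unaffected by renaming agents or houses, so whatever we prove remains true after such a renaming.

\begin{defn}
Let $Q$ list the rankings of all agents but one, the \emph{absent agent} $i$. For $S\subseteq H$, put
\[
\br{S}{Q}=\sum_{h\in S}D(P)_{h,i},
\]
where $P_{-i}=Q$ and $P_i$ is any ranking with initial segment $S$. By (I), the choice of $P_i$ does not matter. We write sets as words, as in $\br{ab}{Q}$.
\end{defn}

If $U$ is the set of houses that $i$ prefers to $h$, then
\begin{equation}\label{eq:entry}
D(P)_{h,i}=\br{U\cup\{h\}}{P_{-i}}-\br{U}{P_{-i}}.
\end{equation}
So our goal is to show that all brackets vanish. The bracket of the empty set is $0$. By (E2), $\br{H}{Q}=0$ if $n\le m$, and a house $h$ that every serial dictatorship assigns at $P$ satisfies the \emph{balance equation}
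\[
\sum_i D(P)_{h,i}=0.
\]

Call $T\subseteq H$ \emph{takeable} for $Q$ if some of the agents in $Q$, choosing one after another in some order, take exactly the houses of $T$. The \emph{closure} $\overline S$ of $S$ is the intersection of the takeable sets containing $S$, or $H$ if there are none.

\begin{lem}\label{lem:closure}
$\br{S}{Q}=\br{\overline S}{Q}$.
\end{lem}

\begin{proof}
Let $S\subseteq U\subsetneq\overline S$ and $h\in\overline S\setminus U$, and let the absent agent rank $U$ first and $h$ next. He gets $h$ in a serial dictatorship only if his predecessors take a set that contains $U$ but not $h$. No such set is takeable, so $\br{U\cup\{h\}}{Q}=\br{U}{Q}$ by (E1) and \eqref{eq:entry}. Now add the houses of $\overline S\setminus S$ one at a time.
\end{proof}

\subsection{Equal treatment and copying}

An agent $i$ may \emph{copy} another agent's ranking without changing any bracket $\br{S}{P_{-i}}$, and ETE then applies to the two of them. The next lemma iterates this step.

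\begin{lem}\label{lem:copy}
Fix a house $h$, a set $S$, a set of agents $A$, and a ranking $R$. Let $\mathcal C$ be a set of profiles that is closed under changing the report of a member of $A$ to $R$. Suppose that at every $P\in\mathcal C$, every serial dictatorship gives $h$ to a member of $A$, and $D(P)_{h,j}=\br{S}{P_{-j}}$ for all $j\in A$. Then $\br{S}{P_{-j}}=0$ for all $P\in\mathcal C$ and $j\in A$.
\end{lem}

\begin{proof}
Use induction on the number of members of $A$ who do not report $R$. If $j$ is one of them, changing his report to $R$ shows that $\br{S}{P_{-j}}=0$. The entries $D(P)_{h,j}$ of the other members of $A$ are equal by ETE, and their sum is $0$ by (E1) and the balance equation.
\end{proof}

\subsection{A single contested house}

\begin{lem}\label{lem:one}
Suppose that no house other than $a$ is the top of two agents in $Q$. Call an agent's best house other than $a$ his \emph{fallback}.
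\begin{enumerate}
\item[(i)] $\br{a}{Q}=0$.
\item[(ii)] Let $b$ be the fallback of some agent in $Q$. Suppose that the agents in $Q$ whose fallback is not $b$ have pairwise distinct fallbacks, or that $n\le m$ and they all rank $b$ last. Then $\br{ab}{Q}=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let the absent agent report a ranking $R=ab\ldots$, with $b$ arbitrary in (i). Note that when no house other than $a$ is the top of two agents, everyone takes his own top for as long as $a$ is available.

(i) Let $A$ be the set of agents with top $a$. At every profile with the same tops, $a$ always goes to a member of $A$. Apply Lemma~\ref{lem:copy} to these profiles, with $h=a$ and $S=\{a\}$.

(ii) Let $A$ be the set of agents with fallback $b$, so $|A|\ge2$. Keep the other agents' rankings fixed. Let $\mathcal C$ consist of the profiles in which the members of $A$ have fallback $b$ and no house other than $a$ is the top of two agents. We check the hypotheses of Lemma~\ref{lem:copy} with $h=b$ and $S=\{a,b\}$.

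Once two members of $A$ have chosen, $b$ is gone. No agent outside $A$ can take it. If those agents have distinct fallbacks, this is because everyone takes $a$ or his own fallback for as long as $b$ is available. If they rank $b$ last and $n\le m$, it is because such an agent could take $b$ only when choosing last.

Now let $j\in A$. If his top is $a$, then $D(P)_{b,j}=\br{ab}{P_{-j}}$ by \eqref{eq:entry} and (i). If his top is $b$, then $b$ is nobody else's top, so every set that is takeable for $P_{-j}$ and contains $b$ also contains $a$. Hence $D(P)_{b,j}=\br{b}{P_{-j}}=\br{ab}{P_{-j}}$ by Lemma~\ref{lem:closure}.
\end{proof}

\section{Markets where RSD is unique}\label{sec:unique}

\subsection{\texorpdfstring{$n\le3$}{n<=3}}\label{sec:three}

\begin{prop}\label{prop:three}
If $n\le3$, then $f=\fR$.
\end{prop}

\begin{proof}
Here $Q$ has at most two agents. If there are two different takeable pairs, they meet in the agents' common top, so the takeable sets are closed under intersection. If no takeable set contains $S$, then $n\le m$ and $\br{S}{Q}=\br{H}{Q}=0$. By Lemma~\ref{lem:closure}, it remains to treat nonempty takeable sets.

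A takeable singleton $\{a\}$ is the top of an agent in $Q$, and Lemma~\ref{lem:one}(i) applies. If $\{a,b\}$ is takeable with $a$ taken first, then one agent has top $a$ and the other has fallback $b$, and Lemma~\ref{lem:one}(ii) applies.
\end{proof}

\subsection{\texorpdfstring{$n=m=4$}{n=m=4}}\label{sec:four}

\begin{prop}\label{prop:four}
If $n=m=4$, then $f=\fR$.
\end{prop}

Let $H=\{a,b,c,d\}$. Call agent $i$ \emph{settled} at $P$ if $D(P)_{h,i}=0$ for all $h$, or equivalently, if $\br{S}{P_{-i}}=0$ for all initial segments $S$ of $P_i$. Every house now satisfies the balance equation. With ETE this gives:
\begin{itemize}
\item[(B)] If all agents are settled, except possibly some who report one and the same ranking, then all are settled.
\end{itemize}
We use Lemma~\ref{lem:one}(ii) in the following form.
\begin{itemize}
\item[($\star$)] Suppose that no house other than $a$ is the top of two agents in $Q$, and that one agent in $Q$ has fallback $b$. Then $\br{ab}{Q}=0$, unless the other two share a fallback different from $b$ and do not both rank $b$ last.
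\end{itemize}

The main case is that $Q$ has tops $a,a,b$. The nonempty takeable sets are then
\begin{equation}\label{eq:list}
\begin{gathered}
\{a\},\quad \{b\},\quad \{a,b\},\quad \{a,x\}\ \text{ for $x$ the second of an agent with top $a$},\\
\text{and possibly }\{a,b,c\}\text{ and }\{a,b,d\}.
\end{gathered}
\end{equation}
Together with the empty set, they are closed under intersection. So by Lemma~\ref{lem:closure}, every bracket is zero or equals the bracket of a set in \eqref{eq:list}. Claim~\ref{cl:ab} treats the subsets of $\{a,b\}$, Claims~\ref{cl:three}--\ref{cl:triple} lead to the triples, and Claim~\ref{cl:ac} treats the remaining pairs. Claim~\ref{cl:rest} deduces the result for all other $Q$.

\begin{claim}\label{cl:ab}
If $Q$ has tops $a,a,b$, then $\br{a}{Q}=\br{b}{Q}=\br{ab}{Q}=0$.
\end{claim}

\begin{proof}
The first bracket vanishes by Lemma~\ref{lem:one}(i). For the others, consider the profiles in which agents $1,2$ have top $a$ and agents $3,4$ have top $b$. Call two agents with the same top \emph{partners}, and say that an agent \emph{crosses} if his second is $a$ or $b$. Put
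\[
t_i=\br{\text{top of }i}{P_{-i}},\qquad u_i=\br{ab}{P_{-i}}.
\]
These numbers do not depend on the rest of $i$'s ranking. We must show that they vanish.

If agent $3$ or $4$ does not cross, he never gets $a$: two other houses would have to be gone, and only his partner can precede him while $a$ stays available. The same holds for agents $1,2$ and house $b$. So the balance equations of $a$ and $b$ are
\begin{align}
t_1+t_2+\sum_{j\in\{3,4\}\text{ crossing}}(u_j-t_j)&=0,\label{eq:a}\\
t_3+t_4+\sum_{j\in\{1,2\}\text{ crossing}}(u_j-t_j)&=0.\label{eq:b}
\end{align}

Suppose that neither $1$ nor $2$ crosses. Then $t_3+t_4=0$ by \eqref{eq:b}. Letting either of $3,4$ copy the other gives $t_3=t_4=0$, so \eqref{eq:a} becomes
\begin{equation}\label{eq:c}
t_1+t_2+\sum_{j\in\{3,4\}\text{ crossing}}u_j=0.
\end{equation}
By ($\star$), $u_3=u_4=0$ if agents $1,2$ both report $acdb$ or have different seconds. Fix $P_3$, $P_4$, and $P_2=acdb$. Taking $P_1=acdb$ in \eqref{eq:c} gives $t_1=0$ by ETE. Taking $P_1=ad\ldots$ then gives $t_2=0$. Thus $t_2=0$ whenever $P_1=ad\ldots$, and by symmetry
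\begin{equation}\label{eq:d}
t_i=0\quad\text{whenever the partner of $i$ does not cross.}
\end{equation}

Next consider $u_3$. If $1$ or $2$ crosses, then $u_3=0$ by ($\star$). Otherwise, let agent $3$ cross, copying agent $4$ if agent $4$ crosses. Then \eqref{eq:c}, \eqref{eq:d}, and ETE give $u_3=0$. By symmetry, all $u_i$ vanish.

It remains to consider $t_1$ when agent $2$ crosses. Let agent $1$ not cross. Then $t_2=0$ by \eqref{eq:d}, so $t_3+t_4=0$ by \eqref{eq:b}. By \eqref{eq:a}, $t_1$ is the sum of $t_j$ over the crossing $j\in\{3,4\}$. If both cross, this sum is $t_3+t_4=0$. Otherwise it is $0$ by \eqref{eq:d}.
\end{proof}

\begin{claim}\label{cl:three}
If two agents in $Q$ report the same ranking $X$, and $S$ is an initial segment of $X$, then $\br{S}{Q}=0$.
\end{claim}

\begin{proof}
If all four agents report $X$, they are settled by (B). The takeable sets for $(X,X,X)$ are initial segments of $X$, so all brackets of $(X,X,X)$ vanish by Lemma~\ref{lem:closure}. Hence, if three agents report $X$, the fourth is settled, and by (B) so are they. Now let the absent agent of $Q$ report $X$.
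\end{proof}

\begin{claim}\label{cl:twin}
If $Q$ consists of an agent with top $a$, an agent with top $a$ or $b$, and an agent with ranking $cbad$, then $\br{abc}{Q}=0$.
\end{claim}

\begin{proof}
Let $P_1$ have top $a$, let $P_2$ have top $a$ or $b$, and let $P_3=P_4=cbad$. By (B), it suffices to show that agents $1$ and $2$ are settled.

The list $P_{-2}$ has tops $c,c,a$. Its nonempty takeable sets are $a,c,ac$, covered by Claim~\ref{cl:ab}, and $bc,abc$, covered by Claim~\ref{cl:three}. So agent $2$ is settled. If $P_2$ has top $a$, the same argument settles agent $1$. If $P_2$ has top $b$, then $P_{-1}$ has tops $c,c,b$, and the only takeable set that can contain $a$ is $abc$. Every nonempty initial segment of $P_1$ contains $a$, so agent $1$ is settled by Claim~\ref{cl:three}.
\end{proof}

\begin{claim}\label{cl:triple}
If $Q$ has tops $a,a,b$, then $\br{abc}{Q}=0$.
\end{claim}

\begin{proof}
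Let $Q=P_{-4}$, where agents $1,2$ have top $a$ and agent $3$ has top $b$. Say that $Q$ \emph{splits} the triple $abc$ if the seconds of the two agents with a common top are the other two houses of the triple, here $b$ and $c$.

\emph{Case 1: $Q$ does not split $abc$.} Let $P_4=cbad$. By (B), it suffices to show that agents $1,2,3$ are settled.

The list $P_{-1}$ has tops $a,b,c$, so no takeable set contains $d$, and every set containing $d$ has bracket $0$. The other possible nonempty initial segments of $P_1$ are $a,ab,ac,abc$. Lemma~\ref{lem:one}(i) covers $a$, and Claim~\ref{cl:twin} covers $abc$. If $P_1=ab\ldots$, then agent $2$'s second is not $c$, so agents $2$ and $4$ have different fallbacks and ($\star$) covers $ab$. If $P_1=ac\ldots$, then agents $2$ and $3$ have different fallbacks and ($\star$) covers $ac$. So agent $1$ is settled, and likewise agent $2$.

The list $P_{-3}$ has tops $a,a,c$, and every nonempty initial segment of $P_3$ contains $b$. By \eqref{eq:list}, only $abc$ and $ab$ can be takeable sets containing $b$. Claim~\ref{cl:twin} covers $abc$. If $ab$ is takeable, one of agents $1,2$ has second $b$. The other then does not have second $c$, so his fallback differs from agent $4$'s, and ($\star$) covers $ab$. So agent $3$ is settled.

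\emph{Case 2: agents $1,2$ have seconds $b,c$.} Let
\[
P_4=\begin{cases}
P_3&\text{if agent $3$ prefers $c$ to $d$},\\
bacd&\text{if }P_3=badc,\\
bcad&\text{if }P_3=bd\ldots.
\end{cases}
\]
The profile has tops $a,a,b,b$. Let $x_i$ be the house that agent $i$ prefers among $c,d$. By \eqref{eq:list}, an initial segment of $P_i$ lies in $\{a,b\}$, or has the same closure as $abx_i$, or has closure $H$. So by Claim~\ref{cl:ab}, agent $i$ is settled if and only if $\br{abx_i}{P_{-i}}=0$. As $x_4=c$, we must show that agent $4$ is settled.

The seconds of agents $3,4$ are either equal or are $d$ and $c$. Hence for $i=1,2$ the list $P_{-i}$ does not split $abx_i$, and agents $1,2$ are settled by Case~1. If $P_4=P_3$, we are done by (B). Otherwise $x_3=d$. The list $P_{-3}$ does not split $abd$, because agents $1,2$ have seconds $b,c$. So agent $3$ is settled by Case~1, and agent $4$ by (B).
\end{proof}

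\begin{claim}\label{cl:ac}
If $Q$ has tops $a,a,b$, then all its brackets vanish.
\end{claim}

\begin{proof}
By \eqref{eq:list}, Claims~\ref{cl:ab} and~\ref{cl:triple}, and the symmetry between $c$ and $d$, only $\br{ac}{Q}$ remains, where some agent reports $ac\ldots$. It vanishes by ($\star$) unless the other agent with top $a$ has second $b$.

So let $P_1$ and $P_2$ be of the form $ac\ldots$, let $P_3=ab\ldots$, and let $P_4$ have top $b$. Put $w_i=\br{ac}{P_{-i}}$ for $i=1,2$; we must show that $w_1=0$. By Claims~\ref{cl:ab} and~\ref{cl:triple}, agent $3$ is settled. For the same reason, the entries of agent $i\in\{1,2\}$ in $D(P)$ are $w_i$ at $c$, $-w_i$ at his third choice, and $0$ elsewhere.

First take $P_4=bdca$. Agent $4$ never gets $c$, since while $c$ is available only agent $3$ can remove $b$ or $d$, and he cannot remove both. The balance equation of $c$ gives $w_1+w_2=0$, and letting either of $1,2$ copy the other gives $w_1=w_2=0$. By (B), agent $4$ is settled, and in particular $\br{b}{P_{-4}}=0$.

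This last equality does not involve $P_4$. So for any $P_4$ with top $b$, the balance equation of $b$ says that the sum of $w_i$ over those $i\in\{1,2\}$ who report $acbd$ is $0$. Take $P_1=acbd$. The sum is then $w_1$ or, by ETE, $2w_1$. Hence $w_1=0$.
\end{proof}

\begin{claim}\label{cl:rest}
If $Q$ has tops $a,a,a$ or $a,b,c$, then all its brackets vanish.
\end{claim}

\begin{proof}
Let $Q$ have tops $a,a,a$. Lemma~\ref{lem:one}(i) covers $S=\{a\}$. Any other nonempty $S$ contains a house $b\ne a$. Let the absent agent report a ranking with top $b$ and initial segment $S$. The other three agents are settled by Claim~\ref{cl:ac}, so he is settled by (B).

Let $Q$ have tops $a,b,c$. Sets containing $d$ have closure $H$, and Lemma~\ref{lem:one}(i) covers the singletons. By symmetry, only $ab$ and $abc$ remain. Write $Q=P_{-1}$, where $P$ has tops $a,a,b,c$ in this order. Agents $3,4$ are settled by Claim~\ref{cl:ac}, so agent $1$ is settled whenever agent $2$ is. If agent $2$ copies agent $1$, both are settled by (B). Hence $\br{S}{P_{-2}}=0$ for every initial segment $S$ of $P_1$.

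If $P_2=ab\ldots$ or $P_2=ad\ldots$, take $P_1=abcd$. Every initial segment of $P_2$ contains $d$ or is an initial segment of $P_1$, so both agents are settled, and $\br{ab}{Q}=\br{abc}{Q}=0$. Exchanging $b$ and $c$, we see that the bracket of $abc$ vanishes for every list with tops $a,b,c$.

Finally, if $P_2=ac\ldots$, take $P_1=abdc$. Then $D(P)_{c,1}=0$ by \eqref{eq:entry}, so the balance equation of $c$ gives $\br{ac}{P_{-2}}=0$. Thus agent $2$ is settled, hence so is agent $1$, and $\br{ab}{Q}=0$.
\end{proof}

Claims~\ref{cl:ac} and~\ref{cl:rest} cover every $Q$, which proves Proposition~\ref{prop:four}.

\section{Markets where there are other mechanisms}\label{sec:other}

A \emph{pool} is a collection of $n!$ orders of the agents, with repetitions allowed. The \emph{standard pool} contains each order once. Choose a pool $L(P)$ for each profile $P$, and let $g(P)$ be the average of $\SD_\sigma(P)$ over $\sigma\in L(P)$. The \emph{symmetrization} of $g$ is
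\[
\bar g(P)_{h,i}=\frac1{n!}\sum_\pi g(\pi P)_{h,\pi(i)}.
\]
Here $\pi$ ranges over the renamings of the agents, and $(\pi P)_{\pi(j)}=P_j$. We say that agent $j$ plays \emph{role} $\pi(j)$. Note that $\fR$ is its own symmetrization.

\begin{lem}\label{lem:pool}
Suppose that for each agent $i$ and each $P_{-i}$ there is a single pool that gives $i$ the same lottery as $g$, whatever he reports. Then $\bar g$ is anonymous and satisfies the axioms.
\end{lem}

\begin{proof}
The mechanism $g$ satisfies ExPE by Lemma~\ref{lem:eff}. It satisfies SP because each agent in effect faces a fixed average of serial dictatorships. Both properties survive renaming and averaging, and $\bar g$ is anonymous by construction.
\end{proof}

The hypothesis clearly holds for an agent whose report does not affect $L(P)$, and for an agent who always gets his RSD lottery. Below, we specify an order by its beginning, with the remaining agents following in increasing order.

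\subsection{\texorpdfstring{$m=2$}{m=2}}\label{sec:two}

\begin{prop}\label{prop:two}
If $m=2$ and $n\ge4$, some anonymous mechanism other than $\fR$ satisfies the axioms.
\end{prop}

\begin{proof}
Let $H=\{a,b\}$. If $P_2=ab$ and $P_3=ba$, modify the standard pool by replacing the orders $(2,1)$ and $(3,4)$ with extra copies of $(2,3)$ and $(1,4)$. At all other profiles use the standard pool.

In the two removed orders, as in the two added ones, agent $2$ gets $a$ once and nothing once, and agent $3$ gets $b$ once and nothing once. So these two agents always get their RSD lotteries. No other agent's report affects the pool, so Lemma~\ref{lem:pool} applies.

If $P_1=ba$, the replacement changes nobody's lottery. If $P_1=ab$, it raises agent $1$'s probability of $a$ by $1/n!$. Consider the profile in which exactly agents $1$ and $2$ report $ab$. A renaming contributes to $\bar g-\fR$ only if these two agents play roles $1$ and $2$ in some order. Agent $1$ is unaffected in role $2$, and gains probability of $a$ in role $1$, for instance under the identity. Hence $\bar g\ne\fR$.
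\end{proof}

\subsection{\texorpdfstring{$m\ge3$}{m>=3}}\label{sec:more}

\begin{prop}\label{prop:more}
If $m\ge3$, $n\ge4$, and $(n,m)\ne(4,4)$, some anonymous mechanism other than $\fR$ satisfies the axioms.
\end{prop}

\begin{proof}
We prescribe rankings for some agents, called the \emph{fixed} agents:
\[
\begin{array}{llll}
m=3:& P_2=acb,& P_3=bca;&\\
m=4:& P_2=eacb,& P_3=ebca,& P_5=ecab;\\
m\ge5:& P_2=eac\ldots,& P_3=ebc\ldots,& P_4=edc\ldots.
\end{array}
\]
Agent $5$ exists when $m=4$, since then $n\ge5$. When $m=3$ there is no house $e$, and references to it are to be ignored.

Define orders $\sigma_1,\dots,\sigma_4$ from the \emph{cores} in the table below. If $m=3$, the order begins with the core. If $m=4$, it begins with agent $5$ and then the core. If $m\ge5$, it begins with whichever of agents $3,4$ is missing from the core, and then the core. In the last two cases the first agent takes $e$. Let $\sigma_k'$ be $\sigma_k$ with agents $2$ and $3$ exchanged.

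Suppose that the fixed agents report as prescribed, and that agent $1$'s two best houses other than $e$ are $a$ and $b$. If he prefers $a$ to $b$, modify the standard pool by replacing $\sigma_1,\sigma_2$ with extra copies of $\sigma_3,\sigma_4$. If he prefers $b$ to $a$, do the same with the primed orders. At all other profiles use the standard pool.

The two modifications are symmetric under exchanging agents $2,3$ and houses $a,b$. In the first one, the outcomes are as follows. Here $x$ is agent $1$'s best house outside $\{a,b,e\}$, and $z$ stands for $\varnothing$ if $m\le4$ and for $e$ if $m\ge5$.
\[
\begin{array}{lc|ccc|c|c}
&\text{core}&\text{agent }1&\text{agent }2&\text{agent }3&\text{agent }4\ (m\le4)&\text{agent }4\ (m\ge5)\\ \hline
\sigma_1\text{ (removed)}&2,3,1&x&a&b&\varnothing&e\\
\sigma_2\text{ (removed)}&1,2,4&a&c&z&b&d\\ \hline
\sigma_3\text{ (added)}&2,1,4&b&a&z&c&d\\
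\sigma_4\text{ (added)}&1,2,3&a&c&b&\varnothing&e
\end{array}
\]
When $m=4$, agent $5$ gets $e$ in all four orders. So every fixed agent always gets his RSD lottery. Among the other agents, only agent $1$ can affect the pool, so it remains to check the hypothesis of Lemma~\ref{lem:pool} for him, when the fixed agents report as prescribed.

For $S\subseteq\{a,b\}$, let $\beta_S$ be the lottery that gives agent $1$ his best house outside $S\cup\{e\}$ for sure. For every report of his,
\begin{equation}\label{eq:incl}
\text{(lottery under $g$)}-\text{(lottery under $\fR$)}
=\frac{1}{n!}\bigl(\beta_{\{a\}}+\beta_{\{b\}}-\beta_\emptyset-\beta_{\{a,b\}}\bigr).
\end{equation}
To see this, assume by symmetry that he prefers $a$ to $b$, so that $\beta_{\{b\}}=\beta_\emptyset$. If he prefers $b$ to $x$, both sides move probability $1/n!$ from $x$ to $b$. Otherwise $\beta_{\{a\}}=\beta_{\{a,b\}}$, and both sides vanish. The four terms in \eqref{eq:incl} are his outcomes under $\sigma_3,\sigma_3',\sigma_2,\sigma_1$, respectively. So the standard pool with $\sigma_1,\sigma_2$ replaced by $\sigma_3,\sigma_3'$ gives him the same lottery as $g$, whatever he reports. Lemma~\ref{lem:pool} applies.

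Finally, let the fixed agents report as prescribed, let agent $1$ report $abc\ldots$, and let all other agents have top $c$. Agent $1$ is the only one who prefers both $a$ and $b$ to $c$. So a renaming leads to a modified pool only if he plays role $1$, and his probability of $b$ then rises. The identity is such a renaming. Hence $\bar g\ne\fR$.
\end{proof}

Propositions~\ref{prop:three}, \ref{prop:four}, \ref{prop:two}, and~\ref{prop:more} together prove Theorem~\ref{thm:main}.

\begin{rem}
For $n>m\ge3$, a different mechanism is proposed in \cite[Section~5.1]{BZH}. We refer to the arXiv version of February 2026, and have not compared later revisions. That mechanism is the symmetrization of one which, when agents $1,\dots,m$ have prescribed distinct tops, moves a small probability from agent $1$'s top $a$ to his second $x$, provided agent $n$ prefers $a$ to $x$. As stated, it violates SP. Take $n=4$, $m=3$, $P_2=bac$, and $P_3=P_4=cab$. If agent $1$ reports $abc$, two renamings trigger the transfer. If he reports $acb$, none does. RSD gives him $a$ with the same probability under both reports, so the second report raises his probability of $a$. The classification itself is unaffected, as Proposition~\ref{prop:more} shows.
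\end{rem}

\end{document}
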